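# Distance-sensitive predecessor search by counting heavy cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belazzougui, Boldi and Vigna showed that an index of $O(n\log w)$ bits on a sorted array supports predecessor search in time $O(\log\min\{\log d,\ w-\log D\})$, where $d$ and $D$ are the distances from the query to its nearer and farther neighbour. We give a short proof that uses no z-fast tries, compacted tries or fat binary search. The search is ordinary bisection, and the central space bound is the convergence of $\sum 1/j^2$. The only imported result is minimal perfect hashing.

## 1. The theorem and its background

The *keys* $s_1<\dots<s_n$ are integers in $[0,2^w)$, stored in a read-only array. We use a word RAM with multiplication and word length $w\ge2$. An *index* is whatever is stored in addition to the array.

Let $\operatorname{rank}(p)$ be the number of keys smaller than $p$. A query $x$ asks for $r=\operatorname{rank}(x)$, which gives the predecessor $x^-=s_r$ and the successor $x^+=s_{r+1}$. Two comparisons settle the cases $x\le s_1$ and $x>s_n$, so we assume $s_1<x\le s_n$. In particular, $n\ge 2$. Put
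$$d=\min\{x-x^-,\ x^+-x\},\qquad D=\max\{x-x^-,\ x^+-x\}.$$
Logarithms are binary. In asymptotic bounds, $\log t$ is read as $1$ when $t<2$, as in [1].

**Theorem 1.** *There is an index of $O(n\log w)$ bits that answers every query in worst-case time*
$$O\bigl(\log\min\{\log d,\ w-\log D\}\bigr).$$

This is the main result of Belazzougui, Boldi and Vigna [1] (their Theorems 4 and 5 and Corollary 1). We prove it in Sections 2 and 3. Section 4 derives their two remaining results, on evenly spaced keys and on finger search.

### Previous results

Willard's y-fast trie [2] takes $O(\log w)$ time and $O(n)$ words. Bose et al. [3] obtained time $O(\log\log d)$ with superlinear space. Ehrhardt and Mulzer [4] later gave a dynamic structure of this kind in $O(n)$ words.

For an index of $O(n\log w)$ bits, the simplest proof I know is the one in [1], although I have not been able to search the recent literature. That proof develops fat binary search on a z-fast trie, implements the trie with an imported range locator, and adds a prefix test. It then gives two algorithms for starting the fat binary search, each with its own set of stored prefixes.

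### What is new

Call a dyadic interval *heavy* if its number of keys exceeds a threshold that grows quadratically with the distance of its level from the nearer end of the hierarchy. There are only $O(n)$ heavy intervals, so we can store information about all of them, and no path compression is needed. Every other interval has few enough keys to be searched directly in the array. This observation replaces the whole z-fast trie machinery and gives both distance bounds in one loop.

The supporting ideas are known, and are proved here in the form we need. Bisecting over levels and finishing in a small bucket is due to Willard [2]. Lemma 1 is the common-prefix bucketing of [5]. Doubly exponential heights and adjacent intervals come from [3]. Lemma 2 adapts a two-level map from [1].

### The imported tool

A function from a set of $N$ integers of $O(w)$ bits to $b$-bit values, where $1\le b=O(w)$, can be stored in $O(Nb+\log w)$ bits and evaluated in constant worst-case time. Outside its domain it returns an arbitrary value. We call this a *table*. It consists of a minimal perfect hash function [6] and an array of values. The same primitive is assumed in [1].

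## 2. Storing the ranks of selected points

A *point* is an integer in $[0,2^w]$. With $s_0=-\infty$ and $s_{n+1}=+\infty$, a guess $i$ for the rank of a point $p$ can be checked in constant time:
$$i=\operatorname{rank}(p)\iff s_i<p\le s_{i+1}. \tag{1}$$

A *lookup for a set $P$* is a constant-time procedure that, given any point, either returns its correct rank or fails, and that never fails on $P$. By (1), it is enough to produce a guess that is right on $P$, since wrong or malformed guesses can be rejected. Lookups for two sets combine into a lookup for their union.

**Lemma 1.** *Every set $P$ of points has a lookup of $O((n+|P|)\log w)$ bits.*

*Proof.* Write points as $(w+1)$-bit strings. Group the points $p\in P$ by the value $q=\lfloor\operatorname{rank}(p)/w\rfloor$, and *name* each nonempty group by the longest common prefix of its members.

The names are distinct. A full-length name is the only member of its group. A group with a shorter name $z$ has members beginning with $z0$ and with $z1$. Two such groups would interleave, which is impossible because $q$ is monotone in $p$.

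One table maps each $p\in P$ to $\operatorname{rank}(p)\bmod w$ and the length of its group's name, using $O(\log w)$ bits per point. A second table maps each name to its $q$. It has at most $n/w+1$ entries of $O(\log n)$ bits, which is $O(n)$ bits in all because $\log n\le w$. Given $p\in P$, the first table yields the remainder and the name, and the second yields the quotient. ∎

A *cell of height $h$*, for $0\le h\le w$, is an interval $[u,u+2^h)\subseteq[0,2^w)$ with $u$ a multiple of $2^h$. Its *endpoints* are $u$ and $u+2^h$. If they have ranks $i$ and $j$, the keys in the cell are $s_{i+1},\dots,s_j$. A cell is *occupied* if it contains a key.

Let $K$ consist of $w$ and those of the numbers $2,4,16,\dots,2^{2^i},\dots$ that are smaller than $w$. Then $|K|=O(\log\log w)$.

**Lemma 2.** *The set $E$ of endpoints of occupied cells with height in $K$ has a lookup of $O(n\log w)$ bits.*

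*Proof.* The points of a given rank form an interval, which we call a *gap*. There are $n+1$ gaps. We use the following observation.

> **Rounding.** Let $p$ be an endpoint of an occupied cell of height $h$. Suppose its gap $G$ contains a multiple of $2^t$, where $t\ge h$. Then rounding $p$ to a multiple of $2^t$, in the appropriate direction, gives the first or the last such multiple in $G$.

Indeed, if $p$ is the right endpoint, then $p-2^h$ has smaller rank, so $p$ is the first multiple of $2^h$ in $G$. No multiple of $2^t$ in $G$ precedes $p$, so rounding up gives the first one. Symmetrically, rounding a left endpoint down gives the last one.

For each gap that meets $E$, take the largest $t\in K$ such that the gap contains a multiple of $2^t$, and select the first and last such multiples. Apply Lemma 1 to these at most $2(n+1)$ points.

Every $p\in E$ rounds to a selected point of the same rank. A table records for $p$ the direction of rounding and the position of $t$ in $K$, from which $t$ is recovered by shifts. This table has at most $2n|K|$ entries of $O(\log|K|)$ bits, so it fits in $O(n\log w)$ bits. ∎

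## 3. Proof of Theorem 1

### The index

Let $\mu(h)=1+\min\{h,w-h\}$. A cell of height $h$ is *heavy* if it contains more than $\mu(h)^2$ keys, and *light* otherwise. Cells of equal height are disjoint, so the number of heavy cells is at most
$$\sum_{h=0}^{w}\frac{n}{\mu(h)^2}\ \le\ 2n\sum_{j\ge1}\frac1{j^2}\ <\ 4n. \tag{2}$$

**The index is a lookup for $E$ together with the endpoints and midpoints of all heavy cells.** By (2) and the two lemmas, it takes $O(n\log w)$ bits.

We can test whether any cell is heavy in constant time by looking up its endpoints. If either lookup fails, the cell is light. Otherwise the two ranks give its number of keys.

### Bisection

Let $C_h$ be the cell of height $h$ that contains the query $x$. Since $\mu(0)=\mu(w)=1$, the cell $C_0$ is light and $C_w$ is heavy.

Given $a<b$ with $C_a$ light and $C_b$ heavy, the procedure $\operatorname{Bisect}(a,b)$ finds $r$ as follows. Repeatedly halve the range of heights, keeping a light cell at the lower end and a heavy cell at the upper end. This does not require heaviness to be monotone in the height. We end at some $h\in[a,b)$ with $C_h$ light and $C_{h+1}$ heavy.

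Now $C_h$ is half of a heavy cell, so both of its endpoints can be looked up. Binary search among its at most $\mu(h)^2$ keys gives $r$. The total time is
$$O\bigl(\log(b-a)+\log\mu(h)\bigr). \tag{3}$$

### The query

For each $k\in K$, in increasing order, perform the following round.

1. Look up the endpoints of $C_k$ and $C_{w-k}$. If one of the results is the rank of $x$, as checked by (1), return it.
2. If $C_{w-k}$ is light, return $\operatorname{Bisect}(w-k,w)$.
3. If $C_k$ is heavy, return $\operatorname{Bisect}(0,k)$.
4. If both lookups for the light cell $C_k$ succeeded, find $r$ by binary search among its keys and return it.

Any answer returned is correct. A round that does not return takes constant time. A round that returns takes $O(\log k)$ time, by (3) and because $\mu(h)\le k+1$ whenever $h\le k$ or $h\ge w-k$.

### When the query stops

Two facts hold for every cell $C_h=[u,v)$.

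**(A)** *If $C_h$ is unoccupied and $d\le2^h$, then it shares an endpoint of rank $r$ with an occupied cell of height $h$.*

Both endpoints have rank $r$, and the key nearest to $x$ lies in an adjacent cell.

**(B)** *If $C_h$ does not contain both $x^-$ and $x^+$, then one of its endpoints has rank $r$.*

Either $x^-<u\le x$ or $x<v\le x^+$.

It follows that round $k$ returns in each of the following cases.

- **$d\le2^k$.** If $C_k$ is occupied, both of its endpoints are in $E$, so the round returns by step 4 at the latest. Otherwise step 1 returns, by (A).
- **$D\ge2^{w-k}$.** If $C_{w-k}$ is light, the round returns by step 2 at the latest. If it is heavy, both of its lookups succeed. The cell is too short to contain both $x^-$ and $x^+$, so step 1 returns, by (B).

Let $m\le w$ be the least nonnegative integer with $d\le2^m$ or $D\ge2^{w-m}$. The query stops no later than the first $k\in K$ with $k\ge m$. Each element of $K$ after the first is at most the square of the previous one, so this $k$ is at most $\max\{2,m^2\}$. There are $O(\log\log k)$ earlier rounds. The total time is therefore
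$$O(\log k)=O(\log m)=O\bigl(\log\min\{\log d,\ w-\log D\}\bigr).\qquad ∎$$

## 4. The other two results of [1]

Theorem 1 does not depend on this section.

**Theorem 2.** *Let $\Delta_M$ and $\Delta_m$ be the largest and smallest differences between consecutive keys. An index of $O(n\log w)$ bits answers queries in time $O(\log\log(\Delta_M/\Delta_m))$.*

*Proof.* Let $H=\lceil\log\Delta_M\rceil$ and $L=\lfloor\log\Delta_m\rfloor$. Define heaviness using $\mu(h)=1+|H-h|$ instead. Bounds (2) and (3) still hold. Apply Lemma 1 to the endpoints and midpoints of heavy cells, together with the at most $2n$ endpoints of occupied cells of height $H$.

Given $x$, look up the endpoints of $C_H$. If $C_H$ is unoccupied, one result is $r$ by (A), since $d\le2^H$. If it contains exactly one key, one result is $r$ by (B). Otherwise $C_H$ is heavy. The cell $C_L$ contains at most one key, so it is light and $L<H$. Then $\operatorname{Bisect}(L,H)$ finds $r$ in time $O(\log(H-L))$, and $H-L\le\log(\Delta_M/\Delta_m)+2$. ∎

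**Theorem 3.** *For every fixed $\varepsilon>0$, an index of $O(nw^\varepsilon)$ bits answers a query $x$, given any key $y$ as a finger, in time $O(\log(\log|x-y|-\log D))$.*

*Proof.* We first build a lookup for the endpoints of *all* occupied cells, with the height of the cell supplied as an extra argument. This is a form of weak prefix search [7], and we derive it from Lemma 1.

Fix an integer $c>1/\varepsilon$, and let $b$ be the power of two with $w^{1/c}\le b<2w^{1/c}$. For each gap, let $g\le w$ be largest such that the gap contains a multiple of $2^g$. Call $t\in[0,g]$ *useful* for this gap if, for some $j\in\{0,\dots,c\}$,
$$b^j\mid t\quad\text{and}\quad g-t<b^{j+1}.$$
There are at most $(c+1)b$ useful values. For each of them, select the first and last multiples of $2^t$ in the gap. Lemma 1 stores all selected points in $O(nb\log w)=O(nw^\varepsilon)$ bits.

Let $p$ be an endpoint of an occupied cell of height $h$, so that its gap has $g\ge h$. Put $t_j=b^j\lceil h/b^j\rceil$, and take the largest $j\le c$ with $t_j\le g$. It exists because $t_0=h$. This $t_j$ is useful: if $j<c$ then $g<t_{j+1}<t_j+b^{j+1}$, and if $j=c$ then $g\le w<b^{c+1}$.

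By the rounding observation, rounding $p$ to a multiple of $2^{t_j}$ gives a selected point of the same rank. We try both directions for every $j\le c$ with $t_j\le w$, and check each result by (1). This is the required constant-time lookup.

Now consider a query. Let $H\ge0$ be least with $|x-y|\le2^H$. It is found by a most-significant-bit computation, which takes constant time with multiplication [8]. Look up the endpoints of $C_H$. Since $d\le|x-y|$, facts (A) and (B) show that this finds $r$ unless $C_H$ contains both $x^-$ and $x^+$.

In the remaining case, let $\beta\le H$ be the least height at which $C_\beta$ contains both. Then $2^\beta>D$. We can test whether $h\ge\beta$ in constant time: this holds exactly when both lookups for $C_h$ succeed, with ranks $i<j$ satisfying $s_{i+1}<x\le s_j$. Test the heights $H-1,H-2,H-4,\dots$, truncated at $0$, until a test fails, and then bisect. This finds $\beta$ in time
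$$O(\log(H-\beta))=O\bigl(\log(\log|x-y|-\log D)\bigr).$$
The keys $x^-$ and $x^+$ lie in different halves of $C_\beta$, so $C_{\beta-1}$ contains exactly one of them. It is therefore occupied, and looking up its endpoints gives $r$ by (B). ∎

## References

1. D. Belazzougui, P. Boldi, S. Vigna. Predecessor search with distance-sensitive query time. arXiv, September 2012.
2. D. E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. *Information Processing Letters* 17(2), 1983.
3. P. Bose, K. Douïeb, V. Dujmović, J. Howat, P. Morin. Fast local searches and updates in bounded universes. CCCG 2010.
4. M. Ehrhardt, W. Mulzer. Delta-fast tries: local searches in bounded universes with linear space. WADS 2017.
5. D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Monotone minimal perfect hashing: searching a sorted table with $O(1)$ accesses. SODA 2009.
6. T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
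7. D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Fast prefix search in little space, with applications. ESA 2010.
8. M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. *Journal of Computer and System Sciences* 47(3), 1993.
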